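\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newcommand{\de}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Hol}{{\sf Hol}(\mathbb B^2, \mathbb C^2)}
\newcommand{\HD}{{\sf Hol}_D(\mathbb B^2, \mathbb C^2)}
\def\v{\varphi}
\def\Re{{\sf Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Shearing and the maximum principle]{Shearing of Loewner chains via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bracci's theorem that the shearing of a normal Loewner chain in $\B^2$ is again a normal Loewner chain. The proof applies the maximum principle on one analytic disc and makes no use of the Loewner equation. We then recover, by an equally elementary argument, his sharp coefficient estimate and his bounded support point of $S^0(\B^2)$.
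\end{abstract}

\maketitle

\section{Introduction}

Let $\B^2$ be the open unit ball of $\C^2$ for the standard Hermitian product $\langle\cdot,\cdot\rangle$, and give $\Hol$ the topology of locally uniform convergence. A family $(f_t)_{t\geq 0}$ of univalent maps $\B^2\to\C^2$ is a {\sl normal Loewner chain} if
\[
f_t(0)=0,\qquad d(f_t)_0=e^t{\sf id},\qquad f_s(\B^2)\subset f_t(\B^2)\qquad (0\leq s\leq t),
\]
and $\{e^{-t}f_t\}_{t\geq0}$ is a normal family. Since these maps fix the origin, by Montel's theorem the last condition means that they are uniformly bounded on compacta. The initial elements $f_0$ of such chains form the class $S^0(\B^2)$ (see \cite{GHK}, \cite{GK}). A {\sl support point} of this class is an element at which $\Re L$ attains its maximum over the class, for some continuous linear functional $L$ on $\Hol$ that is not constant on the class.

In the unit disc all support points are unbounded (see, {\sl e.g.}, \cite{Po}). Bracci \cite{B} discovered that this fails in $\B^2$. Set
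\[
\kappa:=\frac{3\sqrt3}{2},\qquad \Phi_a(z):=(z_1+az_2^2,z_2)\quad (a\in\C),\qquad L^1_{0,2}(h):=\frac12\frac{\de^2h_1}{\de z_2^2}(0),
\]
where $h=(h_1,h_2)\in\Hol$.

\begin{theorem}[Bracci]\label{support}
The bounded map $\Phi_\kappa$ is starlike, lies in $S^0(\B^2)$, and is a support point of $S^0(\B^2)$ for the functional $L^1_{0,2}$.
\end{theorem}

The starlikeness of $\Phi_\kappa$ goes back to Suffridge \cite[Example 3]{Su}. Its extremality is the content of the next statement.

\begin{theorem}[Bracci]\label{bound}
Every $f\in S^0(\B^2)$ satisfies $|L^1_{0,2}(f)|\leq\kappa$, and equality holds for $f=\Phi_\kappa$.
\end{theorem}

Behind both results lies the following operation. Denote by $\HD$ the set of those $h\in\Hol$ which fix $0$ and have an invertible diagonal differential there.

\begin{definition}
For $h\in\HD$ with $dh_0={\rm diag}(\lambda,\mu)$ and $L^1_{0,2}(h)=A$, the {\sl shearing} of $h$ is the automorphism of $\C^2$ (or its restriction to $\B^2$) given by
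\[
h^{[c]}(z):=(\lambda z_1+Az_2^2,\mu z_2).
\]
\end{definition}

The main theorem of \cite{B} reads as follows.

\begin{theorem}[Bracci]\label{main}
If $(f_t)$ is a normal Loewner chain in $\B^2$, then so is $(f_t^{[c]})$. Consequently, $f^{[c]}\in S^0(\B^2)$ whenever $f\in S^0(\B^2)$.
\end{theorem}

The proof in \cite{B} is infinitesimal. It uses the absolute continuity of the chain in $t$ and the existence of an associated Herglotz vector field, shows that such fields can be sheared, and returns to the chain through the uniqueness theorem for the Loewner ODE. For Theorem \ref{bound} one then integrates this ODE and invokes the formula $f_0=\lim_{t\to\infty}e^tf_t^{-1}\circ f_0$. The argument was streamlined by Bracci and Roth \cite{BR} and extended to other classes and domains in, {\sl e.g.}, \cite{GHKK}, \cite{Sch}, \cite{HK}. To our knowledge, all existing proofs pass through Herglotz vector fields.

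In this note we show that none of this theory is needed. The point is that {\sl the shearing of any self-map of $\B^2$ in $\HD$ is a self-map of $\B^2$}, by the maximum principle. Applied to the maps $f_t^{-1}\circ f_s$, this gives Theorem \ref{main} at once; the complete proof is in Section \ref{shearing}. In Section \ref{estimate} we deduce Theorems \ref{bound} and \ref{support}, replacing the integration of the ODE by an inequality for a supremum. No result of Loewner theory is used, not even the continuity of a chain in $t$.

The rotations $(\zeta^2z_1,\zeta z_2)$, $|\zeta|=1$, which appear below are the ones over which Bracci averages a vector field in \cite[Proposition 2.1]{B}; see also the ``decoupling'' of \cite{BR}. Their use for holomorphic maps of invariant domains is classical and goes back to H.~Cartan \cite{C}. Our contribution is to apply them directly to the transition maps of the chain, together with the supremum argument of Section \ref{estimate}.

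\section{Shearing without vector fields}\label{shearing}

\subsection{Shearing self-maps of the ball}
Everything rests on one estimate.

\begin{proposition}\label{max}
Let $h\in\HD$. Then
\begin{equation}\label{key}
\|h^{[c]}(z)\|\leq\max_{\|w\|=\|z\|}\|h(w)\|\qquad\forall z\in\B^2.
\end{equation}
In particular, if $h(\B^2)\subset\B^2$ then $h^{[c]}(\B^2)\subset\B^2$.
\end{proposition}

\begin{proof}
Fix $z\in\B^2$ and consider
\[
F(\zeta):=\left(\frac{h_1(\zeta^2z_1,\zeta z_2)}{\zeta^2},\ \frac{h_2(\zeta^2z_1,\zeta z_2)}{\zeta}\right).
\]
The two numerators are holomorphic near the closed unit disc. At $\zeta=0$ they have the expansions $(\lambda z_1+Az_2^2)\zeta^2+O(\zeta^3)$ and $\mu z_2\zeta+O(\zeta^2)$. Hence $F$ is holomorphic near the closed unit disc, and $F(0)=h^{[c]}(z)$. If $|\zeta|=1$, the point $w=(\zeta^2z_1,\zeta z_2)$ satisfies $\|w\|=\|z\|$ and $\|F(\zeta)\|=\|h(w)\|$. So \eqref{key} is the maximum principle $\|F(0)\|\leq\max_{|\zeta|=1}\|F(\zeta)\|$.
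\end{proof}

\subsection{From self-maps to chains}
We also need the chain rule for shearings, which was observed in \cite[Lemma 2.4]{B}. Here is the verification.

\begin{lemma}\label{chain}
If $h,g\in\HD$ and $g(\B^2)\subset\B^2$, then $(h\circ g)^{[c]}=h^{[c]}\circ g^{[c]}$.
\end{lemma}

\begin{proof}
Let $\lambda,\mu,A$ be the coefficients of $h^{[c]}$ and $\lambda',\mu',A'$ those of $g^{[c]}$. From $g(0,z_2)=(A'z_2^2+O(z_2^3),\,\mu'z_2+O(z_2^2))$ we get $L^1_{0,2}(h\circ g)=\lambda A'+A(\mu')^2$. Thus both sides equal $\big(\lambda\lambda'z_1+(\lambda A'+A(\mu')^2)z_2^2,\ \mu\mu'z_2\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $f_t^{[c]}$ is univalent, fixes $0$ and has differential $e^t{\sf id}$ there. For $0\leq s\leq t$, the map $\v:=f_t^{-1}\circ f_s$ is a holomorphic self-map of $\B^2$ with $\v(0)=0$ and $d\v_0=e^{s-t}{\sf id}$. By Lemma \ref{chain} and Proposition \ref{max},
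\[
f_s^{[c]}(\B^2)=f_t^{[c]}\big(\v^{[c]}(\B^2)\big)\subset f_t^{[c]}(\B^2).
\]
Finally, the maps $e^{-t}f_t$ are uniformly bounded on compacta, and by \eqref{key} so are their shearings $e^{-t}f_t^{[c]}$.
\end{proof}

\section{The sharp estimate and the support point}\label{estimate}

The constant $\kappa$ comes from the inequality of arithmetic and geometric means for $|z_1|^2$, $|z_2|^2/2$, $|z_2|^2/2$, which says that
\begin{equation}\label{amgm}
\kappa|z_1||z_2|^2\leq\|z\|^3,\qquad\hbox{with equality if } |z_2|^2=2|z_1|^2.
\end{equation}

\begin{proposition}\label{upper}
If $(f_t)$ is a normal Loewner chain in $\B^2$, then $|L^1_{0,2}(e^{-t}f_t)|\leq\kappa$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Put $a(t):=L^1_{0,2}(e^{-t}f_t)$, so that $f_t^{[c]}=e^t\Phi_{a(t)}$. By normality and the Cauchy estimates, $M:=\sup_{t\geq0}|a(t)|$ is finite.

Fix $r\in(0,1)$. Given $s\geq 0$, define $t>s$ by $e^{s-t}=r$. By Theorem \ref{main}, the polynomial map
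\[
(f_t^{[c]})^{-1}\circ f_s^{[c]}=\Phi_{-a(t)}\circ\big(r\Phi_{a(s)}\big)=r\Phi_b,\qquad b:=a(s)-ra(t),
\]
sends $\B^2$ into itself, and hence sends $\overline{\B^2}$ into itself. Choose a unit vector $v$ with $|v_2|^2=2|v_1|^2$ and $bv_2^2\overline{v_1}\geq0$. By the equality case of \eqref{amgm},
\[
1\geq\Re\langle r\Phi_b(v),v\rangle=r\left(1+\frac{|b|}{\kappa}\right).
\]
Therefore
\[
|a(s)|\leq r|a(t)|+|b|\leq rM+(1-r)\frac{\kappa}{r}.
\]
Taking the supremum over $s$ gives $M\leq\kappa/r$. Now let $r\to1$.
\end{proof}

For sharpness we include a direct proof of Suffridge's example. It is the usual argument behind the analytic criterion for starlikeness (cf. \cite{Su}, \cite[Proposition 2.3]{BG}).

\begin{lemma}\label{star}
If $|a|\leq\kappa$, then $\Phi_a$ is starlike, that is, $r\Phi_a(\B^2)\subset\Phi_a(\B^2)$ for all $r\in[0,1]$. Hence $(e^t\Phi_a)$ is a normal Loewner chain and $\Phi_a\in S^0(\B^2)$.
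\end{lemma}

\begin{proof}
Fix $z\in\B^2$. We must show that the curve
\[
\gamma(r):=\Phi_a^{-1}(r\Phi_a(z))=\big(rz_1+a(r-r^2)z_2^2,\ rz_2\big),\qquad r\in[0,1],
\]
which joins $0$ to $z$, stays in $\B^2$. We have $r\gamma'=(\gamma_1-a\gamma_2^2,\gamma_2)$, so by \eqref{amgm}
\[
\frac r2\,\frac{d}{dr}\|\gamma\|^2=\|\gamma\|^2-\Re\big(a\gamma_2^2\overline{\gamma_1}\big)\geq\|\gamma\|^2(1-\|\gamma\|).
\]
If $\gamma$ left the ball, there would be a largest $r_0\in(0,1)$ with $\|\gamma(r_0)\|=1$. Then $\|\gamma\|\leq 1$ on $[r_0,1]$, so $\|\gamma\|$ would be nondecreasing there, contradicting $\|\gamma(1)\|<1$. The last assertion follows by taking $r=e^{s-t}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{bound} and \ref{support}]
The estimate is Proposition \ref{upper} at $t=0$. By Lemma \ref{star}, the maps $\Phi_\kappa$ and $\Phi_0={\sf id}$ are starlike and belong to $S^0(\B^2)$. The continuous linear functional $L^1_{0,2}$ takes on them the values $\kappa$ and $0$. Thus it is not constant on $S^0(\B^2)$, and its real part is maximal at $\Phi_\kappa$.
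\end{proof}

\begin{remark}
As noted in \cite{B}, the shearing process is not confined to dimension two, and neither is the proof above. In $\B^n$, $n\geq2$, write $z=(z_1,z')$ and set $h^{[c]}(z):=dh_0(z)+(Q(z'),0)$, where $Q$ is the quadratic part of $h_1(0,z')$. Section \ref{shearing} then applies with $(\zeta^2z_1,\zeta z')$ in place of $(\zeta^2z_1,\zeta z_2)$.
\end{remark}

\end{document}
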